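\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\st}{\operatorname{st}}

\title{Homotopy types of open Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an open Richardson variety, the intersection of a Schubert cell and an opposite Schubert cell in the variety of complete flags of $\C^N$. We show that every finite complex is, up to suspension, a retract of such a variety. In particular all finite abelian groups occur in the integral cohomology of these varieties, and the order of torsion classes can be doubly exponential in a power of $N$. We also show that $R$ is in general not formal: for each $n\geq 3$ there is an example with a non-trivial $n$-fold Massey product.
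\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the homotopy types of open Richardson varieties. Let $B$ and $B^-$ be the groups of upper and lower triangular matrices in $G=GL_N(\C)$, and let $\Fl_N=G/B$. For two permutations $u\leq w$ in the Bruhat order we set
$$
R_{u,w}=(B^-uB\cap BwB)/B\ \subset\ \Fl_N .
$$
This is a smooth affine variety of dimension $\ell(w)-\ell(u)$, which we endow with the classical topology.

Several features of these varieties suggest a simple topology. They decompose into products of tori and affine spaces \cite{De85}, and their points over finite fields are counted by the $R$-polynomials of Kazhdan and Lusztig \cite{KL79}. They are locally acyclic cluster varieties \cite{GLSS,CGGLSS}. Their rational cohomology is of mixed Tate type, and it is related to link homology \cite{GL24}. For the rational cohomology of cluster varieties in general we refer to \cite{LS22,LS23}. These results leave open two basic questions on the homotopy type. Is $R_{u,w}$ formal, as are tori, complements of hyperplane arrangements and smooth projective varieties? Which torsion occurs in its integral cohomology? To our knowledge neither has been answered. We prove that formality fails, and that there is no restriction at all on the stable summands.

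We say that a space $Y$ is a \emph{homotopy retract} of $X$ if there are maps $Y\to X\to Y$ whose composition is a homotopy equivalence.

\begin{theorem}
\label{thm}
(i) Let $L$ be a non-empty finite simplicial complex with $v$ vertices and $f$ facets, and let $e$ be the sum of the cardinalities of the facets. We set $N=4v+6f+4e$. There exists an open Richardson variety $R\subset\Fl_N$ such that $\Sigma^{v+f+3}L$ is a homotopy retract of $\Sigma R$. In particular $\widetilde H^i(L;\Z)$ is a direct summand of $H^{i+v+f+2}(R;\Z)$, for all $i$.

(ii) Let $n\geq3$ and $N=2n^2-2n+2$. There exist an open Richardson variety $R\subset\Fl_N$ and $n$ classes in $H^{2n-3}(R;\Q)$ whose Massey product is defined and does not contain $0$.
\end{theorem}

An open Richardson variety of $\Fl_N$ is also one of $\Fl_{N+1}$. Hence $\Fl_N$ contains non-formal open Richardson varieties for all $N\geq14$. The bound in (i) has the following consequences.

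\begin{corollary}
\label{cor}
There exist constants $c>1$ and $C>0$ with the following properties.

(i) Any finite abelian group of order at most $c^N$ is a direct summand of $H^\cdot(R;\Z)$, for some open Richardson variety $R\subset\Fl_N$.

(ii) For $n\geq1$ and $N\geq Cn^4$, some open Richardson variety of $\Fl_N$ has an integral cohomology class of order $2^{2^n}$.
\end{corollary}

Part (i) of the theorem is a topological version of what Vakil calls Murphy's law \cite{Va06}. The corresponding phenomena are well known for complements of coordinate subspace arrangements or, equivalently, for moment-angle complexes. See \cite{BM06} for torsion, \cite{Ba03,DS07} for triple Massey products, and \cite{Li17,GrL21} for higher ones. What is new here is that large families of these spaces are homotopy retracts of open Richardson varieties.

The corollary can be read in terms of representation theory. Let $\Delta_w$ be the standard perverse sheaf on $\Fl_N$ attached to $w$, with coefficients in a field $\mathbf{k}$. We have (see \cite{RSW14,GL24})
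$$
\Ext^i(\Delta_u,\Delta_w)\simeq H_c^{\,i+\ell(w)-\ell(u)}(R_{u,w};\mathbf{k}).
$$
For $\mathbf{k}=\C$ these are the extension groups between Verma modules in the principal block. By corollary~\ref{cor} and Poincar\'e duality, for \emph{every} prime $p\leq c^N$ one of these groups is larger in characteristic $p$ than in characteristic $0$. The closest earlier statement is Williamson's theorem \cite{Wi17} on the exponential growth of torsion in the local intersection cohomology of Schubert varieties. It concerns different groups and rests on Schubert calculus, which we do not use.

\medskip

The proof has three steps.

\smallskip
1) Up to an affine space, an open Richardson variety is the set of unitriangular matrices for which a complete nested sequence of minors does not vanish. It is thus the complement of a hypersurface. We enlarge this class of spaces by allowing nested \emph{rectangular} submatrices, which are required to have independent rows. Such conditions remove subvarieties of arbitrary codimension, and the resulting open sets are usually not affine. Nevertheless each of them is a homotopy retract of an open Richardson variety. The reason is that a matrix $Z$ has independent rows if and only if $ZZ^*$ is invertible. A matrix and its adjoint can be placed in one unitriangular matrix so that all the Gram determinants we need are nested minors. The section obtained in this way is not holomorphic. The idea resembles Jouanolou's replacement of a variety by an affine one \cite{Jo73}.

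\smallskip
2) Given a bipartite graph, we choose the submatrices so as to encode its edges. Each vertex $j$ on one side gives a matrix entry $x_j$, which occurs in all the submatrices. Each vertex $s$ on the other side gives two rank conditions and a minor $y_s$. The conditions prevent $x_j$ and $y_s$ from vanishing together when $j$ and $s$ are adjacent. We obtain a map to the complement of a coordinate arrangement, and we write down a section up to homotopy. Part (i) of the theorem then follows from the known stable splitting of such complements.

\smallskip
3) A simpler choice of submatrices gives the space of vectors with no $n-1$ consecutive zero coordinates. Its rational model is built from bar complexes of the algebra $\Q[t]/(t^{n})$, and this allows us to compute an $n$-fold Massey product. A degree count shows that the product has no indeterminacy.

\medskip

The method does not give positroid varieties, and we do not know whether the theorem holds for them. We have not tried to make $N$ as small as possible.

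Section~\ref{prelim} collects the results that we use on Richardson varieties, coordinate arrangements and Massey products. Steps 1 and 2 are carried out in sections~\ref{rank} and~\ref{bip}. Step 3, which gives part (ii) of the theorem, occupies section~\ref{massey}. Part (i) and the corollary are proved in section~\ref{end}.

\subsubsection*{Notations}
For a finite totally ordered set $I$, we let $T_I$ be the group of complex matrices $g=(g_{ij})_{i,j\in I}$ with $g_{ii}=1$ and $g_{ij}=0$ for $i>j$. For $A,C\subset I$, we denote by $g[A,C]$ the submatrix with rows in $A$ and columns in $C$. A matrix is \emph{surjective} if its rows are linearly independent; a matrix with no rows is surjective. The conjugate transpose of $Z$ is $Z^*$.

A simplicial complex on a finite set $V$ is a set of subsets of $V$ which contains $\emptyset$ and is stable under taking subsets. We use the same letter for its geometric realisation. The facets are the maximal faces, $\st(\sigma)$ is the closed star of a face $\sigma$, and $\Sigma$ denotes suspension.

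\section{Preliminaries}
\label{prelim}
\subsection{Richardson varieties and unitriangular matrices}
The next lemma is a form of the local product decomposition of Kazhdan and Lusztig \cite{KL79}.

\begin{lemma}
\label{lem:KL}
Let $I$ be a totally ordered set with $N$ elements. Let $P_0\subset\cdots\subset P_N$ and $Q_0\subset\cdots\subset Q_N$ be subsets of $I$ with $|P_i|=|Q_i|=i$. We set
$$
\Omega=\{g\in T_I;\ \det g[P_i,Q_i]\neq0\ \text{ for } i=1,\ldots,N\}.
$$
If $\Omega$ is not empty, it is isomorphic to the product of an open Richardson variety of $\Fl_N$ and an affine space.
\end{lemma}
\begin{proof}
We identify $I$ with $\{1,\ldots,N\}$ and write $T=T_I$, and $T^-$ for the transposed group. Let $u,w$ be the permutations such that $P_i=u(\{1,\ldots,i\})$ and $Q_i=w(\{1,\ldots,i\})$, viewed as permutation matrices. The $(i,j)$ entry of $u^{-1}gw$ is $g_{u(i)w(j)}$. Hence $g\in\Omega$ if and only if the leading principal minors of $u^{-1}gw$ are non-zero, that is, $gw\in uB^-B$.

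The map $T\to BwB/B$, $g\mapsto gwB$, is a trivial bundle whose fibre is an affine space. So $\Omega$ is the product of an affine space and $O=(BwB\cap uB^-B)/B$. On the other hand, the action gives an isomorphism
$$
(T\cap uT^-u^{-1})\times(B^-uB/B)\xrightarrow{\ \sim\ }uB^-B/B .
$$
The first factor is an affine space, and it preserves $BwB/B$. Therefore $O\simeq(T\cap uT^-u^{-1})\times R_{u,w}$.
\end{proof}

We will often use the following elementary fact.

\begin{remark}
\label{rem:pivot}
Assume that some row, or some column, of a matrix $Z$ has a single non-zero entry, equal to $1$. Let $Z'$ be obtained by deleting the row and the column of this entry. Then $Z$ is surjective if and only if $Z'$ is. If $Z$ is square, then $\det Z=\pm\det Z'$.
\end{remark}

\subsection{Coordinate subspace arrangements}
\label{arr}
For a simplicial complex $K$ with vertex set $V$ we set
$$
\U(K)=\{z\in\C^V;\ \{i;\ z_i=0\}\in K\}.
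$$
This space has a deformation retraction onto the moment-angle complex of $K$ (\cite{BP15}, chapter~4). We need two facts about it.

The first is the splitting theorem of Bahri, Bendersky, Cohen and Gitler \cite{BBCG10}. Writing $K_J$ for the full subcomplex on $J\subset V$, there is a homotopy equivalence
\begin{equation}
\label{eq:split}
\Sigma\,\U(K)\simeq\bigvee_{J\subset V,\ J\notin K}\Sigma^{|J|+2}K_J .
\end{equation}

The second is that $\U(K)$ has the following rational model (see \cite{BP15}, chapters~3, 4 and~8, and \cite{DS07}):
$$
\A(K)=\Lambda[u_i;\ i\in V]\otimes\Q[v_i;\ i\in V]\Big/\Bigl(v_i^2,\ u_iv_i,\ \textstyle\prod_{i\in\sigma}v_i\ \text{ for }\sigma\notin K\Bigr),
$$
where $\deg u_i=1$, $\deg v_i=2$, $du_i=v_i$ and $dv_i=0$. The \emph{support} of a monomial is the set of indices which occur in it. The monomials of support $J$ span a subcomplex $\A_J$, and $\A(K)=\bigoplus_J\A_J$.

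\subsection{Massey products}
\label{prelim:massey}
We refer to \cite{Kr66}, and we only consider classes of odd degree. Let $\alpha_1,\ldots,\alpha_n$ be such classes in the cohomology of a dg-algebra $\A$. A defining system is a family $a_{ij}\in\A$, for $1\leq i\leq j\leq n$ and $(i,j)\neq(1,n)$, such that $a_{ii}$ represents $\alpha_i$ and
$$
da_{ij}=\sum_{i\leq l<j}a_{il}\,a_{l+1,j},\qquad \deg a_{ij}=1+\sum_{i\leq l\leq j}(\deg\alpha_l-1).
$$
Its value is the class of the cocycle $\sum_{1\leq l<n}a_{1l}\,a_{l+1,n}$. The Massey product $\langle\alpha_1,\ldots,\alpha_n\rangle$ is the set of all values. We call it \emph{non-trivial} if it is not empty and does not contain $0$.

Massey products are invariant under quasi-isomorphisms, and a formal dg-algebra has no non-trivial one for $n\geq3$. A morphism $\phi$ maps $\langle\alpha_1,\ldots,\alpha_n\rangle$ into $\langle\phi\alpha_1,\ldots,\phi\alpha_n\rangle$. It follows that, if a homotopy retract of $X$ has a non-trivial Massey product, then $X$ has one in the same degrees.

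We recall that one may add a coboundary to an entry $a_{ij}$ of a defining system without changing the value, provided one modifies suitably the entries $a_{i'j'}$ with $[i',j']\supsetneq[i,j]$. By induction on $j-i$, this gives the following standard criterion.

\begin{lemma}
\label{lem:unique}
If $H^\cdot(\A)$ vanishes in the degrees of all the $a_{ij}$ with $i<j$ and $(i,j)\neq(1,n)$, then $\langle\alpha_1,\ldots,\alpha_n\rangle$ has at most one element.
\end{lemma}

\section{Nested rank conditions}
\label{rank}

\begin{definition}
Let $I$ be a finite totally ordered set. A \emph{rank locus} in $T_I$ is a subset of the form
$$
W=\{g\in T_I;\ g[A_t,C_t]\text{ is surjective for } t=1,\ldots,r\},
$$
where $A_1\subset\cdots\subset A_r$ and $C_1\subset\cdots\subset C_r$ are subsets of $I$.
\end{definition}

\begin{proposition}
\label{prop:double}
Any non-empty rank locus in $T_I$ is a homotopy retract of an open Richardson variety of $\Fl_{2|I|}$.
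\end{proposition}
\begin{proof}
1) We first refine the sequence $(A_t,C_t)$. We add the pair $(\emptyset,\emptyset)$ at the beginning and the pair $(I,I)$ at the end; they impose no condition. To go from $(A_t,C_t)$ to $(A_{t+1},C_{t+1})$, we add the new columns one at a time, and then the new rows one at a time. An intermediate submatrix is obtained either from $g[A_t,C_t]$ by adding columns, or from $g[A_{t+1},C_{t+1}]$ by removing rows. It is therefore surjective for $g\in W$.

Hence we may assume, without changing $W$, that the sequence is indexed by $t=0,\ldots,2|I|$ and that $|A_t|+|C_t|=t$.

\smallskip
2) Let $\bar I=\{\bar\imath;\ i\in I\}$ be a copy of $I$ with the opposite order. We order $\tilde I=\bar I\sqcup I$ by placing $\bar I$ before $I$, and we set
$$
P_t=\bar C_t\sqcup A_t,\qquad Q_t=\bar A_t\sqcup C_t .
$$
These sequences are increasing and $|P_t|=|Q_t|=t$. Let $\Omega\subset T_{\tilde I}$ be the open set which they define in lemma~\ref{lem:KL}. It is enough to prove that $W$ is a retract of $\Omega$.

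For $h\in\Omega$ we set $\rho(h)=h[I,I]\in T_I$. Since $h[I,\bar I]=0$, the rows of $h[P_t,Q_t]$ indexed by $A_t$ form the matrix $(\,0\ \ \rho(h)[A_t,C_t]\,)$. They are independent because $h[P_t,Q_t]$ is invertible. Thus $\rho$ maps $\Omega$ to $W$.

\smallskip
3) For $g\in W$ we define a matrix $h=\iota(g)$ by the following formulas, where $i,j\in I$:
$$
h_{ij}=g_{ij},\qquad h_{\bar\imath\bar\jmath}=\overline{g_{ji}},\qquad h_{\bar\imath j}=\delta_{ij},\qquad h_{i\bar\jmath}=0 .
$$
If $h_{\bar\imath\bar\jmath}\neq0$, then $j\leq i$, which means $\bar\imath\leq\bar\jmath$. Hence $h\in T_{\tilde I}$. Setting $Z=g[A_t,C_t]$ we have, up to the order of rows and columns,
$$
h[P_t,Q_t]=\begin{pmatrix}Z^*&1\\0&Z\end{pmatrix}.
$$
A vector $(\xi,\eta)$ in the kernel of this matrix satisfies $\eta=-Z^*\xi$ and $ZZ^*\xi=0$. Since $Z$ is surjective, $ZZ^*$ is positive definite, so that $\xi=0$ and $\eta=0$. We have thus obtained a continuous map $\iota:W\to\Omega$, and $\rho\circ\iota$ is the identity.
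\end{proof}

\section{Bipartite graphs}
\label{bip}
Let $\Gamma$ be a finite bipartite graph. We index the vertices of one side by $j=1,\ldots,m$ and those of the other side by $s=1,\ldots,r$. We let $E_s\subset\{1,\ldots,m\}$ be the set of neighbours of $s$, and we assume that no $E_s$ is empty. We denote by $\nu$ the number of pairs $(j,s)$ with $j\notin E_s$.

The independence complex $K_\Gamma$ consists of the sets of vertices which contain no edge. Thus
$$
\U(K_\Gamma)=\{(x,y)\in\C^m\times\C^r;\ (x_j,y_s)\neq(0,0)\text{ whenever } j\in E_s\}.
$$

\begin{proposition}
\label{prop:bip}
The space $\U(K_\Gamma)$ is a homotopy retract of an open Richardson variety of $\Fl_N$, where $N=4m+6r+4\nu$.
\end{proposition}

By proposition~\ref{prop:double}, it suffices to show that $\U(K_\Gamma)$ is a homotopy retract of a rank locus in $T_I$, with $|I|=2m+3r+2\nu$. This will take up the rest of the section.

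\subsection{The rank locus}
\begin{notations}
The set $I$ consists of the following symbols:
\begin{itemize}
\item[] $a_j$ and $b_j$, for each $j$;
\item[] $h_s$, $d_s$ and $c_s$, for each $s$;
\item[] $h_{js}$ and $c_{js}$, for each pair $(j,s)$ with $j\notin E_s$.
\end{itemize}
We let $I_j$ be the set of symbols which involve $j$. We order $I_j$ by taking first the $h_{js}$, in any order, then $a_j$, then $b_j$, and then the $c_{js}$, in any order. We order $I$ by
$$
h_r<\cdots<h_1\ <\ I_1<\cdots<I_m\ <\ d_1<c_1<\cdots<d_r<c_r .
$$
Let $D_s$ be the set of all symbols $h_{s'},d_{s'},c_{s'},h_{js'},c_{js'}$ with $s'<s$. We set
\begin{align*}
A^s&=D_s\cup\{a_1,\ldots,a_m\}\cup\{h_{js};\ j\notin E_s\},\\
C^s&=D_s\cup\{b_1,\ldots,b_m\}\cup\{c_{js};\ j\notin E_s\}.
\end{align*}
These two sets have the same cardinality. Finally, for $s=1,\ldots,r$, we set
\begin{alignat*}{2}
A_{2s-1}&=A^s\cup\{h_s\},&\qquad C_{2s-1}&=C^s\cup\{c_s\},\\
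A_{2s}&=A^s\cup\{h_s,c_s\},&\qquad C_{2s}&=C^s\cup\{h_s,d_s,c_s\}.
\end{alignat*}
\end{notations}

For $s<r$ we have $A_{2s}\subset A^{s+1}$ and $C_{2s}\subset C^{s+1}$. The sequences $A_t$ and $C_t$ are therefore increasing, and they define a rank locus $W\subset T_I$.

In $A_{2s}\cup C_{2s}$, the smallest element is $h_s$ and the largest is $c_s$. Hence, for any $g\in T_I$, the column $h_s$ and the row $c_s$ of $g[A_{2s},C_{2s}]$ are zero outside the diagonal. By remark~\ref{rem:pivot}, $W$ is the set of $g$ such that, for all $s$,
\begin{gather}
\label{eq:cond1} g[A^s\cup\{h_s\},\,C^s\cup\{c_s\}]\quad\text{is invertible},\\
\label{eq:cond2} g[A^s,\,C^s\cup\{d_s\}]\quad\text{is surjective}.
\end{gather}

\subsection{The map to the arrangement complement}
We define $\pi:T_I\to\C^m\times\C^r$ by its components
$$
X_j(g)=g_{a_jb_j},\qquad Y_s(g)=\det g[A^s\cup\{h_s\},\,C^s\cup\{d_s\}].
$$

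\begin{lemma}
\label{lem:pi}
We have $\pi(W)\subset\U(K_\Gamma)$.
\end{lemma}
\begin{proof}
Let $g\in W$ and $j\in E_s$, and assume that $X_j(g)=0$. We have to show that $Y_s(g)\neq0$.

We first check that the square matrix $M=g[A^s,C^s]$ is singular. The sets $A^s$ and $C^s$ both contain $D_s$, and they have the same number of further elements in each $I_i$. Since $j\in E_s$, there is no symbol $h_{js}$. Hence $A^s$ and $C^s$ have the same number, say $q$, of elements smaller than $a_j$. As $a_j$ and $b_j$ are consecutive, $M$ has $q+1$ columns of index $\leq b_j$. These columns vanish in the rows of index $>a_j$ by triangularity. They also vanish in the row $a_j$, since $g_{a_jb_j}=0$. They are thus supported on $q$ rows, and so they are dependent.

Now we write
$$
g[A^s\cup\{h_s\},\,C^s\cup\{d_s\}]=\begin{pmatrix}\lambda&\mu\\ M&\delta\end{pmatrix},
$$
where $\lambda$ is a row, $\delta$ a column and $\mu$ a scalar. Let $(\xi,t)$ be in the kernel, so that $M\xi+t\delta=0$. By~\eqref{eq:cond2} the matrix $(M\ \ \delta)$ is surjective, whereas $M$ is not. Hence $\delta$ is not in the image of $M$, and $t=0$. We are left with $M\xi=0$ and $\lambda\xi=0$. By~\eqref{eq:cond1} the columns of $g[A^s\cup\{h_s\},C^s]$ are independent, so $\xi=0$.
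\end{proof}

\subsection{A section up to homotopy}
Let $\U'\subset\U(K_\Gamma)$ be the open subset where $|x_j|<1$ for all $j$. The inclusion is a homotopy equivalence, with inverse given by $x_j\mapsto x_j/(1+|x_j|)$.

For $(x,y)\in\U'$ we define $g=\theta(x,y)\in T_I$ as follows. Let $j_-(s)$ and $j_+(s)$ be the smallest and largest elements of $E_s$. We set
\begin{gather*}
g_{a_jb_j}=x_j,\qquad g_{a_ib_j}=1\ \text{ for } i<j,\qquad
g_{h_{js}b_j}=g_{a_jc_{js}}=1\ \text{ for } j\notin E_s,\\
g_{h_sb_{j_-(s)}}=1,\qquad g_{a_{j_+(s)}c_s}=1,\qquad g_{a_{j_+(s)}d_s}=y_s .
\end{gather*}
All these entries are above the diagonal. The other off-diagonal entries are $0$. We also set
$$
p_s(x)=\prod_{j\in E_s,\ j_-(s)<j<j_+(s)}(1-x_j),
$$
which does not vanish on $\U'$.

\begin{lemma}
\label{lem:theta}
For $(x,y)\in\U'$, the matrix $g=\theta(x,y)$ belongs to $W$. We have $X_j(g)=x_j$ and $Y_s(g)=\varepsilon_s\,p_s(x)\,y_s$, where $\varepsilon_s=\pm1$ does not depend on $(x,y)$.
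\end{lemma}
\begin{proof}
We fix $s$. We apply remark~\ref{rem:pivot} to the matrices in~\eqref{eq:cond1} and~\eqref{eq:cond2}, and to the matrix which defines $Y_s$.

A column of $g$ indexed by a symbol $h$ is zero outside the diagonal, and so is a row indexed by a symbol $c$ or $d$. We may therefore delete the rows and columns indexed by $D_s$.

Next, let $j\notin E_s$. In each of our three matrices, the row $h_{js}$ has a single non-zero entry, in the column $b_j$. The column $c_{js}$ has a single non-zero entry, in the row $a_j$. We delete the rows $h_{js},a_j$ and the columns $b_j,c_{js}$.

Let us write $E_s=\{j_1<\cdots<j_l\}$. What remains of $g[A^s,C^s]$ is the upper triangular $l\times l$ matrix $M'$ with diagonal $x_{j_1},\ldots,x_{j_l}$ and with all entries above the diagonal equal to $1$. Denoting by $\mathbf e_i$ the standard column vectors, our three matrices have become
$$
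\begin{pmatrix}{}^t\mathbf e_1&0\\ M'&\mathbf e_l\end{pmatrix},\qquad
\begin{pmatrix}M'&y_s\mathbf e_l\end{pmatrix},\qquad
\begin{pmatrix}{}^t\mathbf e_1&0\\ M'&y_s\mathbf e_l\end{pmatrix}.
$$
Let $M''$ be obtained from $M'$ by deleting the first column and the last row. If $l\geq2$, we subtract from each row of $M''$, except the last, the row which follows it. The result is lower triangular, with diagonal $1-x_{j_2},\ldots,1-x_{j_{l-1}},1$. Hence $\det M''=p_s(x)$. This also holds for $l=1$, when $M''$ is empty.

The first and third matrices thus have determinants $\pm p_s(x)$ and $\pm p_s(x)y_s$. This gives~\eqref{eq:cond1} and the formula for $Y_s$.

It remains to see that the second matrix is surjective. If $y_s\neq0$, its last $l$ columns are independent, since $\det M''\neq0$. If $y_s=0$, then $x_j\neq0$ for all $j\in E_s$, by definition of $\U(K_\Gamma)$, and $M'$ is invertible.
\end{proof}

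\begin{proof}[Proof of proposition~\ref{prop:bip}]
By lemmas~\ref{lem:pi} and~\ref{lem:theta} we have maps
$$
\U'\xrightarrow{\ \theta\ }W\xrightarrow{\ \pi\ }\U(K_\Gamma).
$$
Their composition multiplies each $y_s$ by $\varepsilon_sp_s(x)$. We deform this factor to $1$ through nowhere vanishing functions, using $p_s(tx)$ for $t\in[0,1]$ and a path from $\varepsilon_s$ to $1$ in $\C^*$. Hence $\pi\circ\theta$ is homotopic to the inclusion, which is a homotopy equivalence. We conclude by proposition~\ref{prop:double}.
\end{proof}

\section{Massey products of arbitrary length}
\label{massey}
We fix $n\geq3$ and set $k=n-1$ and $m=nk$. Let $K$ be the complex of those subsets of $\{1,\ldots,m\}$ which do not contain $k$ consecutive integers.

\begin{lemma}
\label{lem:windows}
The space $\U(K)$ is a homotopy retract of an open Richardson variety of $\Fl_{2m+2}$.
\end{lemma}
\begin{proof}
Let $I=\{0,\ldots,m\}$. For $l=m,m-1,\ldots,k$ we consider the sets
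$$
A=\{0\}\cup\{l+1,\ldots,m\},\qquad C=\{l-k+1,\ldots,m\}.
$$
They increase when $l$ decreases, so they define a rank locus $W$. The rows $l+1,\ldots,m$ of $g[A,C]$ form a basis of the space of vectors supported on the columns $l+1,\ldots,m$. Hence $g[A,C]$ is surjective if and only if $(g_{0,l-k+1},\ldots,g_{0,l})\neq0$. It follows that $W$ is the product of $\U(K)$ and an affine space, and we apply proposition~\ref{prop:double}.
\end{proof}

\subsection{The cohomology}
We use the model $\A=\A(K)$ of section~\ref{arr}. Let $J=\{p+1,\ldots,p+l\}$ be a non-empty interval. A monomial of support $J$ is determined by the indices $p+q_1<\cdots<p+q_r$ of its factors $u_i$, which we write in increasing order. We set $q_0=0$ and $q_{r+1}=l+1$, and we denote this monomial by
$$
[e_0|\cdots|e_r],\qquad e_i=q_{i+1}-q_i .
$$
The $e_i$ are positive, their sum is $l+1$, and the monomial has degree $2l-r$. It is zero if and only if $e_i>k$ for some $i$. The differential is
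\begin{equation}
\label{eq:d}
d[e_0|\cdots|e_r]=\sum_{i=1}^r(-1)^{i-1}[e_0|\cdots|e_{i-1}+e_i|\cdots|e_r].
\end{equation}
If the interval $J'$ begins immediately after $J$, the product $\A_J\otimes\A_{J'}\to\A_{J\cup J'}$ is
\begin{equation}
\label{eq:prod}
[e_0|\cdots|e_r]\cdot[e'_0|\cdots|e'_{r'}]=[e_0|\cdots|e_r+e'_0-1|\cdots|e'_{r'}].
\end{equation}

The following lemma amounts to the known Betti numbers of path ideals (see \cite{AF18}).

\begin{lemma}
\label{lem:cohom}
Let $2\leq r\leq k$.

(i) If $J$ is an interval with $rk$ elements, then $\A_J$ is acyclic.

(ii) The cohomology of $\A$ vanishes in degree $r(2k-2)+1$.
\end{lemma}
\begin{proof}
Let $J$ be an interval with $l\geq1$ elements. By~\eqref{eq:d}, $\A_J$ is the part of weight $l+1$ of the normalised bar complex of $\Q[t]/(t^{n})$, where $t$ has weight $1$. The minimal resolution of $\Q$ over this algebra is given by multiplying alternately by $t$ and $t^{n-1}$. So the homology of the bar complex has a basis which consists, for each $\mu\geq0$, of one class of length $2\mu$ and weight $n\mu$, and one class of length $2\mu+1$ and weight $n\mu+1$.

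Hence $\A_J$ is acyclic except in the following two cases, where $\mu\geq1$. If $l=n\mu-1$, its cohomology is in degree $2k\mu-1$. If $l=n\mu$, its cohomology is in degree $2k\mu$. Since $rk\equiv-r$ modulo $n$, this proves (i).

For an arbitrary subset $J$, the complex $\A_J$ is the tensor product of the complexes attached to the maximal intervals of $J$. The cohomology of $\A$ therefore lies in degrees $2kM-q$, with $0\leq q\leq M$. If such a degree is equal to $r(2k-2)+1$, then
$$
q=2r-1+2k(M-r).
$$
For $M<r$ this is negative, because $r\leq k$. For $M\geq r$ it is larger than $M$, because $r\geq2$. This proves (ii).
\end{proof}

\subsection{The product}
We divide $\{1,\ldots,m\}$ into consecutive intervals $J_1,\ldots,J_n$ with $k$ elements each. We define elements $a_i\in\A_{J_i}$ by
$$
a_i=[\,i\,|\,n-i\,]\quad\text{for } i\leq k,\qquad a_n=[\,1\,|\,k\,].
$$
By~\eqref{eq:d} they are cocycles of degree $2k-1=2n-3$. We denote their classes by $\alpha_i$.

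\begin{proposition}
\label{prop:massey}
The Massey product $\langle\alpha_1,\ldots,\alpha_n\rangle$ consists of a single class, which is not zero.
\end{proposition}
\begin{proof}
1) We first build a defining system. By~\eqref{eq:prod}, for $i<k$ the middle entry of $a_ia_{i+1}$ is $n$, so that $a_ia_{i+1}=0$. Let us write $\A_{\geq i}$ for the subcomplex of support $J_i\cup\cdots\cup J_n$. We set $b_n=a_n$ and we choose successively $b_i\in\A_{\geq i}$, for $i=k,\ldots,2$, such that
$$
db_i=a_ib_{i+1}.
$$
This is possible because $a_ib_{i+1}$ is a cocycle and $\A_{\geq i}$ is acyclic, by lemma~\ref{lem:cohom}~(i).

We obtain a defining system by setting $a_{ii}=a_i$, $a_{ij}=0$ for $i<j<n$, and $a_{in}=b_i$. Its value is the class of $a_1b_2$. By lemma~\ref{lem:unique} and lemma~\ref{lem:cohom}~(ii), there is no other value.

\smallskip
2) We say that a sequence $(e_1,\ldots,e_{2l})$, possibly empty, is \emph{paired} if $e_{2j-1}+e_{2j}=n$ for all $j$. We define linear forms $\varphi_i$, for $1\leq i\leq k$, and $\psi_i$, for $1\leq i\leq n$, on $\A_{\geq i}$. On a non-zero monomial $[e_0|\cdots|e_r]$ they take the value $1$ in the following cases, and the value $0$ otherwise:
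\begin{alignat*}{2}
\varphi_i&:\quad e_0=i&\quad&\text{and $(e_1,\ldots,e_r)$ is paired},\\
\psi_i&:\quad e_0+e_1=i&\quad&\text{and $(e_2,\ldots,e_r)$ is paired}.
\end{alignat*}
We note that $\psi_1=0$ and $\psi_n(b_n)=1$. We claim that, for $i\leq k$ and $b\in\A_{\geq i+1}$,
\begin{equation}
\label{eq:rec}
\varphi_i\circ d=\psi_i,\qquad \varphi_i(a_ib)=\psi_{i+1}(b).
\end{equation}

For the first identity we apply $\varphi_i$ to~\eqref{eq:d}, where we may assume that $r$ is odd. The first term gives $\psi_i([e_0|\cdots|e_r])$. The terms of indices $2j$ and $2j+1$ have opposite signs. Each of them contributes exactly when $e_0=i$, $e_{2j-1}+e_{2j}+e_{2j+1}=n$, and the sequences $(e_1,\ldots,e_{2j-2})$ and $(e_{2j+2},\ldots,e_r)$ are paired. So they cancel.

For the second identity we have $a_i\cdot[e_0|e_1|\cdots]=[\,i\,|\,k-i+e_0\,|\,e_1|\cdots]$, by~\eqref{eq:prod}. The second and third entries have sum $n$ if and only if $e_0+e_1=i+1$, and in that case $k-i+e_0\leq k$. This proves~\eqref{eq:rec}.

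\smallskip
3) By~\eqref{eq:rec}, $\varphi_1$ vanishes on coboundaries, and for $2\leq i\leq k$ we have
$$
\psi_i(b_i)=\varphi_i(db_i)=\varphi_i(a_ib_{i+1})=\psi_{i+1}(b_{i+1}).
$$
Hence $\varphi_1(a_1b_2)=\psi_2(b_2)=\psi_n(b_n)=1$, and $a_1b_2$ is not a coboundary.
\end{proof}

Since $2m+2=2n^2-2n+2$, part (ii) of theorem~\ref{thm} follows from lemma~\ref{lem:windows}, proposition~\ref{prop:massey} and the remarks of section~\ref{prelim:massey}.

\section{End of the proofs}
\label{end}
\subsection{Proof of theorem~\ref{thm} (i)}
If $L$ is a simplex there is nothing to prove. Otherwise, let $V$ be its set of vertices. Let $\Gamma$ be the bipartite graph whose two sides are $V$ and the set of facets, a vertex $j$ being joined to a facet $F$ when $j\notin F$. In the notations of section~\ref{bip} we have $m=v$, $r=f$ and $\nu=e$, and no $E_s$ is empty. By proposition~\ref{prop:bip}, $\U(K_\Gamma)$ is a homotopy retract of an open Richardson variety $R\subset\Fl_N$. By~\eqref{eq:split}, $\Sigma^{v+f+2}K_\Gamma$ is then a homotopy retract of $\Sigma R$.

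It remains to see that $K_\Gamma\simeq\Sigma L$. This is due to Nagel and Reiner \cite{NR09}, and we recall the argument. Let $K'\subset K_\Gamma$ be the union of the stars of the vertices $F$, where $F$ runs over the facets of $L$. Any non-empty set $\tau$ of facets is a face of $K_\Gamma$, and $\bigcap_{F\in\tau}\st(F)=\st(\tau)$ is contractible. Hence $K'$ is contractible, by the nerve theorem. Now $K_\Gamma$ is the union of $K'$ and the simplex on $V$, and these two contractible subcomplexes meet in $L$. \qed

\subsection{Proof of corollary~\ref{cor} (i)}
Let $d\geq2$ have binary expansion $\sum_{i=0}^l\epsilon_i2^i$. Repeated squaring gives the usual presentation of $\Z/d$, with generators $g_0,\ldots,g_l$ and relations $g_{i+1}=g_i^2$ and $\prod_ig_i^{\epsilon_i}=1$. The relations have total length $O(l)$, so the corresponding $2$-complex has a triangulation with $O(\log d)$ simplices.

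Taking wedges we obtain, for any non-trivial finite abelian group $H$, a $2$-complex $L$ with $O(\log|H|)$ simplices and $H_1(L;\Z)\simeq H$. Then $H$ is a direct summand of $H^2(L;\Z)$, and theorem~\ref{thm}~(i) applies with $N=O(\log|H|)$. \qed

\subsection{Complexes given by circuits}
The bound in theorem~\ref{thm}~(i) involves the facets of $L$, and not all its faces. To prove corollary~\ref{cor}~(ii), we use complexes which have exponentially many faces but a short description. The next lemma is a variant of the edge subdivisions considered by Csorba \cite{Cs09}.

\begin{lemma}
\label{lem:gate}
Let $\mathcal K$ be a complex on $V\sqcup\{p\}$. Let $\gamma$ be a non-decreasing function from the subsets of $V$ to $\{0,1\}$, with $\gamma(\emptyset)=0$. We let $K$ be the set of $\sigma\subset V$ such that $\sigma\in\mathcal K$ and, if $\gamma(\sigma)=1$, also $\sigma\cup\{p\}\in\mathcal K$. We let $K'$ be the set of $\tau\subset V\sqcup\{p,s,t\}$ such that
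\begin{itemize}
\item[(a)] $\tau\setminus\{s,t\}\in\mathcal K$,
\item[(b)] $\tau$ contains neither $\{s,t\}$ nor $\{t,p\}$,
\item[(c)] if $s\in\tau$, then $\gamma(\tau\cap V)=0$.
\end{itemize}
Then $K$ and $K'$ are simplicial complexes, and $K'\simeq\Sigma K$.
\end{lemma}
\begin{proof}
We consider the following sets of subsets of $V$, each stable under taking subsets:
$$
K_0=\{\sigma;\ \sigma\in\mathcal K\},\qquad
K_1=\{\sigma;\ \sigma\cup\{p\}\in\mathcal K\},\qquad
K_2=\{\sigma\in K_0;\ \gamma(\sigma)=0\}.
$$
We have $K=K_1\cup K_2$. The complex $K'$ is the union of $\st(t)$, which is the cone over $K_0$, and of $K''=\st(s)\cup\st(p)$. Here $\st(p)$ is void if $\{p\}\notin\mathcal K$. These two subcomplexes meet in $K$.

If $\st(p)$ is void, then $K''$ is a cone. Otherwise $\st(s)\cap\st(p)$ is the join of $K_1\cap K_2$ and the edge $\{s,p\}$, which is contractible. In both cases $K''$ is contractible, and the lemma follows.
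\end{proof}

A \emph{monotone circuit} of size $l$ on $V$ is a sequence of $l$ gates. Each gate is the conjunction or the disjunction of two inputs, chosen among the elements of $V$ and the earlier gates. Its last gate computes a function on the subsets of $V$.

\begin{lemma}
\label{lem:circuit}
Let $K$ be a complex on $V$. Assume that the characteristic function of its non-faces is computed by a monotone circuit of size $l$. Then $\Sigma^lK$ is homotopy equivalent to a complex on a set of $|V|+3l$ elements with at most $4l+1$ minimal non-faces.
\end{lemma}
\begin{proof}
For $0\leq i\leq l$ we define a complex $K^i$ on $V\sqcup\{p_j,s_j,t_j;\ j\leq i\}$. We treat the elements of this set as Boolean variables. Whenever a gate $j\leq i$ is used, as an input or as the output of the circuit, we substitute the variable $p_j$ for it. The faces of $K^i$ are the sets for which the output is $0$ and, for each $j\leq i$, the three expressions
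$$
s_j\wedge t_j,\qquad t_j\wedge p_j,\qquad s_j\wedge\gamma_j
$$
are $0$. Here $\gamma_j$ is the operation of the $j$-th gate, applied to its two input variables.

We have $K^0=K$. We apply lemma~\ref{lem:gate} with $\gamma=\gamma_i$, $p=p_i$, and with $\mathcal K$ the set of faces of $K^i$ which contain neither $s_i$ nor $t_i$. It gives $K^i\simeq\Sigma K^{i-1}$. In $K^l$, each gate accounts for at most four minimal non-faces, and the output accounts for one.
\end{proof}

\subsection{Proof of corollary~\ref{cor} (ii)}
1) We fix a simplex $F$ which contains the following subcomplexes: two disjoint circles $S$ and $S'$; a mapping cylinder $M$ of a map $S\to S'$ of degree $2$; an annulus $M'$ with boundary $S\cup S'$; and a disc $D$ with $\partial D=D\cap M=S$. Let $P=[0,2]$, with vertices $0,1,2$. We write $\mathbf 0$ and $\mathbf 2$ for the points $(0,\ldots,0)$ and $(2,\ldots,2)$ of a power of $P$. We define $X_i\subset F\times P^{i+1}$ by
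\begin{align*}
X_0&=(M\times\{0\})\cup(S'\times P)\cup(M'\times\{2\}),\\
X_{i+1}&=(X_i\times\{0,2\})\ \cup\ S\times\bigl((\{\mathbf 2\}\times[0,1])\cup(P^{i+1}\times\{1\})\cup(\{\mathbf 0\}\times[1,2])\bigr).
\end{align*}
The set by which $S$ is multiplied in the second line is contractible. So, up to homotopy, $X_{i+1}$ is made of two copies of $X_i$, the circle $S\times\{\mathbf 2\}$ of the first being glued to the circle $S\times\{\mathbf 0\}$ of the second. By induction, the inclusion of $S\times\{\mathbf 2\}$ in $X_i$ is a homotopy equivalence, and the inclusion of $S\times\{\mathbf 0\}$ has degree $\pm2^{2^i}$.

We set $X=X_n\cup(D\times\{\mathbf 0\})$. Then $H_1(X;\Z)$ is cyclic of order $2^{2^n}$. Moreover $X$ is a union of $3n+4$ products $L_0\times\cdots\times L_{n+1}$. In each of them $L_0$ is a complex on the set $V_0$ of vertices of $F$, and the other $L_i$ are complexes on copies $V_i$ of $\{0,1,2\}$.

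\smallskip
2) Let $V=V_0\sqcup\cdots\sqcup V_{n+1}$. Let $K_0$ be the complex of the subsets of $V$ which miss some $V_i$. It is a union of $n+2$ simplices, and the nerve theorem shows that it is homotopy equivalent to the $n$-sphere. We obtain a complex $K$ by adding to $K_0$ the sets $\sigma_0\sqcup\cdots\sqcup\sigma_{n+1}$ for which $\sigma_0\times\cdots\times\sigma_{n+1}$ is a cell of $X$. The chain complex of the pair $(K,K_0)$ is isomorphic to the cellular chain complex of $X$, shifted by $n+1$. Hence
$$
H_{n+2}(K;\Z)\simeq H_{n+2}(K,K_0;\Z)\simeq H_1(X;\Z).
$$

A set $\sigma$ is a non-face of $K$ if and only if it meets every $V_i$ and, for each of the $3n+4$ products, $\sigma\cap V_i\notin L_i$ for some $i$. The sets $V_i$ have bounded cardinality, so this condition is computed by a monotone circuit of size $O(n^2)$.

\smallskip
3) By lemma~\ref{lem:circuit}, a suspension of $K$ is homotopy equivalent to a complex $K'$ on a set $V'$, where $|V'|$ and the number of minimal non-faces are both $O(n^2)$. Let $L=\{\sigma\subset V';\ V'\setminus\sigma\notin K'\}$ be its Alexander dual. The facets of $L$ are the complements of the minimal non-faces of $K'$. With the notations of theorem~\ref{thm}, we thus have $v=O(n^2)$, $f=O(n^2)$ and $e=O(n^4)$.

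Alexander duality gives $\widetilde H^i(L;\Z)\simeq\widetilde H_{|V'|-i-3}(K';\Z)$. Hence $L$ has a cohomology class of order $2^{2^n}$, and we conclude by theorem~\ref{thm}~(i). \qed

\end{document}
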